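\documentclass[12pt]{amsart}

\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb{H}^3}
\newcommand{\Si}{S^2_{\infty}}
\newcommand{\PI}{\partial_{\infty}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{The Asymptotic $H$-Plateau Problem in $\BH$ for Every $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Jordan curve at infinity of $\BH$ bounds a properly immersed $H$-plane for every real $H$, with a conformal parametrization that extends to a homeomorphism of the circle onto the curve. The plane can be chosen embedded exactly when $|H|<1$. We also show that an embedded solution cannot always be chosen minimizing.
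\end{abstract}

\maketitle

\section{Introduction}

The asymptotic $H$-Plateau problem asks for a complete surface of constant mean curvature $H$ in $\BH$ with a prescribed Jordan curve $\Gamma$ in the sphere at infinity $\Si$. When the topology of the surface is left free, it was solved by Anderson \cite{A1} for $H=0$ and by Tonegawa \cite{To} for $|H|<1$.

This paper concerns the version in which the surface must be a plane. For $H=0$ it was treated by Anderson \cite{A2}, Gabai \cite{Ga} and Soma \cite{So}. For $|H|<1$, Cuschieri \cite{Cu} found immersed planes spanning smooth curves. Coskunuzer then gave a construction of properly embedded planes, first for curves with one smooth point \cite{C1}, and later for all Jordan curves \cite{C2}.

These results stop at $|H|=1$, where the umbilic barriers disappear. Also, for a general curve, they obtain $\Gamma$ only as the set of limit points of the plane. We remove both limitations. Let $\BD$ be the open unit disk.

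\begin{thm}\label{main}
Let $\Gamma$ be any oriented Jordan curve in $\Si$, and let $H$ be any real number. There is a proper conformal immersion $X:\BD\to\BH$ of constant mean curvature $H$ which extends continuously to $\overline{\BD}$ and maps $\partial\BD$ onto $\Gamma$ by an orientation preserving homeomorphism. One can choose $X$ to be an embedding if and only if $|H|<1$.
\end{thm}

The ``only if'' part is known \cite{KKMS,CHR}. The existence part has three cases, and in each we prove more.
\begin{itemize}
\item For $0\le H<1$, the plane is stable and canonical, its closure is an embedded closed disk, and all other $H$-surfaces asymptotic to $\Gamma$ lie on one side of it (Theorem \ref{embedded}).
\item For $H=1$, we give an explicit formula in terms of the Riemann map and the modular discriminant (Theorem \ref{one}).
\item For $H>1$, any continuous map $\partial\BD\to\Si$ can be prescribed as the boundary value of $X$ (Theorem \ref{large}).
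\end{itemize}

In \cite[Theorem 4.2]{C1} and \cite[Theorem 1.1]{C2}, the embedded planes are also stated to be \emph{minimizing}. This property is absent from Theorem \ref{main} because it cannot be achieved in general.

\begin{thm}\label{counter}
For each $H\in(0,\frac12)$, there is a smooth oriented Jordan curve in $\Si$ which bounds no properly embedded minimizing $H$-plane.
\end{thm}

For this reason our proof in the range $|H|<1$ uses no result of \cite{C1,C2}.

Several ideas come from earlier work. The barriers of Section 3 are a variant of White's $(m,h)$-sets \cite{Wh}. Extremal minimal disks and mean convex hulls appear in \cite{MY,C4}, and the use of monotone boundary values for nonrectifiable curves goes back to Douglas \cite{Do}. Section 4 uses Bryant's representation \cite{Br}. Section 5 adapts the Riemann--Hilbert method of Alarc\'on and Forstneri\v{c} \cite{AF} to the loop group representation of \cite{DPW}. The paper \cite{AF} also gives proper conformal disks with $H=1$, without prescribing their asymptotic boundary.

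Section 2 fixes notation and collects background. Sections 3, 4 and 5 treat the three cases of Theorem \ref{main}. We prove Theorem \ref{counter} in Section 6, and close with some remarks in Section 7.

\section{Preliminaries}

We write $\PI K$ for the set of limit points in $\Si$ of $K\subset\BH$. Points of the upper half space are $(w,x_3)$, with $w=x_1+ix_2$. Mean curvature is the average of the principal curvatures. For a conformal immersion $X$ it is measured with respect to the unit normal $N$ making $(X_x,X_y,N)$ positively oriented.

An oriented Jordan curve $\Gamma$ splits $\Si$ into open disks $D^\pm$. We label them so that, if $\infty\in D^+$, then $\Gamma$ runs counterclockwise around $D^-$. The normal of an embedded closed disk with oriented boundary $\Gamma$ then points to the side of $D^+$. Reversing $\Gamma$ and replacing $X(z)$ by $X(\bar z)$ changes the sign of $H$, so we assume $H\geq0$ from now on.

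\begin{defn}
An $H$-surface is \emph{stable} if $\int(|\mathrm{II}|^2-2)\phi^2\le\int|\nabla\phi|^2$ for all compactly supported $\phi$. An $H$-plane is \emph{minimizing} if each compact subdisk minimizes $\I_H=\mathrm{Area}+2H\,\mathrm{Vol}$ among maps of the disk with the same boundary. As in \cite[Section 2]{C2}, $\mathrm{Vol}$ is the signed volume, which increases when the disk moves in the direction of $N$.
\end{defn}

\begin{lem}[Curvature Estimate \cite{RST}]\label{curv}
There is an absolute constant $C_0$ such that a stable two-sided $H$-surface in $\BH$ has $|\mathrm{II}|\le C_0$ at every point at distance at least $1$ from its boundary.
\end{lem}

\begin{lem}[\cite{KKMS,CHR}]\label{none}
There is no properly embedded $H$-plane in $\BH$ with $|H|>1$. Those with $|H|=1$ are horospheres.
\end{lem}

A horosphere has only one point at infinity, so Lemma \ref{none} gives the ``only if'' part of Theorem \ref{main}.

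\subsection{Distance from a geodesic plane}
For an open round disk $U\subset\Si$, let $d_U$ be the signed distance from the geodesic plane spanning $\partial U$, positive towards $U$. If $U=\{|w-w_0|<R\}$, then
\begin{equation}\label{sinh}
\sinh d_U=\frac{R^2-|w-w_0|^2-x_3^2}{2Rx_3}.
\end{equation}
The Hessian of $d_U$ is $\tanh d_U$ times the metric on $(\nabla d_U)^\perp$, and vanishes in the direction of $\nabla d_U$. On a surface $\Sigma$ of mean curvature $H$, every smooth function $u$ on $\BH$ satisfies
\begin{equation}\label{lap}
\Delta_\Sigma u=\operatorname{tr}_\Sigma\Hess u+2H\langle N,\nabla u\rangle .
\end{equation}
For $0\le H<1$ we put $t_H=\operatorname{artanh}H$ and $c_H=\sinh t_H$.

\subsection{The matrix model}
Identify $(w,x_3)$ with the Hermitian matrix
$$\frac1{x_3}\begin{pmatrix}|w|^2+x_3^2&w\\ \bar w&1\end{pmatrix}.$$
Then $\BH$ is a hyperboloid for the Lorentz form $-\det$, and $A\in SL(2,\BC)$ acts by $A\cdot p=ApA^*$. The following computation underlies both \cite{Br} and the method of \cite{DPW}.

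\begin{lem}\label{frame}
Let $0\le\mu<1$, and let $F$ be a smooth map from a plane domain to $SL(2,\BC)$ with
$$F^{-1}dF=a\,dz+\alpha-\mu^2a^*d\bar z.$$
Suppose that $\alpha=\alpha'dz+\alpha''d\bar z$ takes values in $\mathfrak{su}(2)$, that $a$ is nilpotent and nowhere zero, and that $a_{\bar z}+[\alpha'',a]=0$. Then $X=FF^*$ is a conformal immersion of mean curvature $(1+\mu^2)/(1-\mu^2)$.
\end{lem}

\begin{proof}
Since $(\alpha')^*=-\alpha''$, differentiation gives
$$X_z=(1-\mu^2)FaF^*,\qquad X_{z\bar z}=(1-\mu^2)F(aa^*-\mu^2a^*a)F^*.$$
After multiplying $F$ on the right by a constant in $SU(2)$, we may assume that $a=\left(\begin{smallmatrix}0&r\\0&0\end{smallmatrix}\right)$ with $r>0$ at a given point. There the metric is $(1-\mu^2)^2r^2|dz|^2$ and $N=F\operatorname{diag}(1,-1)F^*$. Hence $\Delta X=2X+2\frac{1+\mu^2}{1-\mu^2}N$.
\end{proof}

\section{Existence of Embedded $H$-Planes}

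In this section $0\le H<1$. The plane will be the boundary of the largest barrier attached to $\overline{D^+}$. Its topology is controlled by the fact that a largest barrier absorbs minimal disks.

\begin{defn}[$H$-Hull]
A closed set $K\subset\BH$ is an \emph{$H$-set} if
$$\operatorname{div}(\nabla u/|\nabla u|)(p)\le2H$$
whenever $u$ is smooth near $p\in K$, $\nabla u(p)\neq0$, and $u|_K$ has a local maximum at $p$. For a closed set $Z\subset\Si$, the \emph{$H$-hull} $\Omega_H(Z)$ is the closure of the union of all $H$-sets $K$ with $\PI K\subset Z$.
\end{defn}

By \eqref{lap}, a properly immersed surface whose mean curvature is at most $H$ in absolute value is an $H$-set. So is a closed domain whose boundary has mean curvature at most $H$ for the inward normal.

Subtracting $\dist(\cdot,p)^4$ from $u$ makes the maximum strict, and it then persists on approximating sets. Hence the closure of a union of $H$-sets is an $H$-set. So is a local Hausdorff limit of $H_n$-sets with $H_n\to H$, even if the condition on them holds only in balls exhausting $\BH$.

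\begin{lem}\label{hull}
Let $U$ be an open round disk and $\Omega=\Omega_H(Z)$.
\begin{enumerate}
\item If $K$ is an $H$-set and $U\cap\PI K=\emptyset$, then $d_U\le t_H$ on $K$.
\item $\Omega$ is the largest $H$-set with $\PI\Omega\subset Z$. If $\overline U\subset Z$, then $\Omega$ contains $\{d_U\geq-t_H\}$.
\item Every smooth simple closed curve in $\Omega$ is contractible in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U'$ be a round disk with $\overline{U'}\subset U$. On $K$, the function $d_{U'}$ tends to $-\infty$ at infinity. At its maximum, $\tanh d_{U'}\le H$. Letting $U'$ increase to $U$ gives (1).

By (1), $\PI\Omega\subset Z$. The domain $\{d_U\geq-t_H\}$ is an $H$-set, so (2) follows.

For (3), span the curve by a least area disk $\mathcal D$ in $\BH$ \cite{Mr}. It is immersed in its interior \cite{Gu}. Since $\partial\mathcal D\subset\Omega$, the union $\Omega\cup\mathcal D$ is an $H$-set. By (2), $\mathcal D\subset\Omega$.
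\end{proof}

\subsection{Regularity of the hull}
Fix $r_0>0$. Call a closed domain $A$ \emph{regular} in an open set if, in that set, the following hold:
\begin{itemize}
\item $\partial A$ is smooth and stable, with constant mean curvature in $(0,1)$ for the inward normal, and $|\mathrm{II}|\le C_0$;
\item each point of $\partial A$ lies on the boundary of an open ball of radius $r_0$ disjoint from $A$.
\end{itemize}

\begin{lem}[Compactness]\label{compact}
Let $A_n$ be regular in balls exhausting $\BH$, with mean curvatures $H_n\to H<1$. The areas of $\partial A_n$ are locally uniformly bounded, and a subsequence converges smoothly, with multiplicity at most two, to a properly embedded surface, possibly empty. If $H>0$, the multiplicity is one and $A_n$ converges to a regular domain.
\end{lem}

\begin{proof}
By the curvature bound, the sheets of $\partial A_n$ passing very near a given point are disjoint graphs of a fixed size over a common plane. The layers between them lie alternately inside and outside $A_n$. The exterior balls exclude thin layers outside $A_n$. So there are at most two sheets, and if there are two, the layer between them lies in $A_n$. This gives the area bound and smooth subconvergence.

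In the case of two sheets, their mean curvature vectors point towards each other. By the maximum principle their limits can touch only if $H=0$, and then they coincide.
\end{proof}

\begin{lem}\label{regular}
There is an absolute $r_0>0$ such that $\Omega_H(Z)$ is a regular domain, with boundary of mean curvature $H$, whenever $0<H<1$ and $Z\neq\Si$ is closed with nonempty interior.
\end{lem}

\begin{proof}
Write $\Omega=\Omega_H(Z)$ and $\rho=\dist(\cdot,\Omega)$.

\medskip\noindent{\bf Step 1:} \emph{$\Delta\rho\le2H+2\rho$ on $\{\rho>0\}$ in the sense of distributions} (compare \cite{Wh}).

As $\rho$ is locally semiconcave there, it suffices to check this at a point $x$ where $\rho$ has a second order expansion. Let $t=\rho(x)$, and let $p\in\Omega$ be nearest to $x$. Take a smooth $\phi\le\rho$ near $x$, with the same $1$-jet as $\rho$ at $x$ and with Hessian $\Hess\rho(x)-\e g$, where $g$ is the metric.

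Since $\rho\le\dist(\cdot,p)$, the principal curvatures $\kappa_i$ of $S=\{\phi=t\}$ at $x$ are less than $\coth t$. So the surfaces parallel to $S$ are smooth along the segment from $x$ to $p$. Since $\rho\geq t$ on $S$, those at distance less than $t$ miss $\Omega$. Thus the one at distance $t$ touches $\Omega$ from outside at $p$, and its mean curvature there is at most $H$.

Going from $p$ to $x$, each principal curvature obeys $\kappa'=1-\kappa^2\le1$. Hence $\kappa_1+\kappa_2\le2H+2t$ at $x$. Finally $\Hess\rho(\nabla\rho,\nabla\rho)=0$ at $x$, and we let $\e\to0$.

\medskip\noindent{\bf Step 2:} \emph{An obstacle problem whose solution avoids the obstacle.}

Take $b\in(0,1)$ with $H'=H+2b<1$, such that $\{\rho<b\}$ has locally finite perimeter. Let $B_R$ be a large ball. Minimize
$$\operatorname{Per}(A;B_{R+1})-2H'|A\cap B_R|$$
among sets $A$ that contain $\{\rho<b/2\}$ and agree with $\{\rho<b\}$ outside $B_R$. We claim that a minimizer contains $\{\rho<b\}$, up to a null set.

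Comparison with $A\cup\{\rho<s\}$ gives, for almost every $s<b$,
$$\operatorname{Per}(A;\{\rho<s\})+2H'|\{\rho<s\}\setminus A|\le\mathcal H^2(\{\rho=s\}\setminus A).$$
Fix $b'<b$ and put $\psi=\max(b'-\rho,0)$. Integration over $0<s<b'$ yields
$$\int\psi\,|D\chi_A|+2H'\int_{A^c}\psi\le|\{\rho<b'\}\setminus A|.$$
The function $\psi\chi_{A^c}$ has compact support in $\{\rho>0\}$. Testing Step 1 against it, after mollifying $\chi_{A^c}$, yields
$$|\{\rho<b'\}\setminus A|\le\int\psi\,|D\chi_A|+(2H+2b)\int_{A^c}\psi.$$
Since $2H'>2H+2b$, we get $\int_{A^c}\psi=0$, which proves the claim.

So the obstacle is inactive near $\partial A$. By the regularity theory for such minimizers (see \cite{Mo}), we may take $A$ closed, and $\partial A\cap B_R$ is smooth and stable with mean curvature $H'$. Lemma \ref{curv} applies in $B_{R-1}$.

If $U$ is a round disk disjoint from $Z$, then
\begin{equation}\label{confine}
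d_U\le t_{H'}+1\quad\text{on }A.
\end{equation}
Indeed, the region where this fails misses $\{\rho<b\}$, and $\Delta d_U>2H'$ there. By the divergence theorem, removing a nonempty part of $A$ in this region would decrease the functional.

\medskip\noindent{\bf Step 3:} \emph{$A$ is regular in $B_{R-2}$ for an absolute $r_0$.}

Otherwise there is a sequence of such minimizers, and of boundary points, at which the largest exterior tangent ball has radius $r\to0$. By the curvature bound, this ball touches a second sheet of $\partial A$. Rescale by $1/r$. The two sheets become flat, are disjoint, and touch the same unit ball. So they converge to parallel planes at distance $2$.

Add to $A$ the part of the slab between the sheets that lies in a cylinder of radius $3$. The volume increases, while the rescaled perimeter changes by at most $12\pi-18\pi+o(1)<0$. This contradicts minimality.

\medskip
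Now let $b\to0$ and $R\to\infty$. By Lemma \ref{compact}, a subsequence of the minimizers converges to a regular domain containing $\Omega$. It is an $H$-set, and its asymptotic boundary lies in $Z$ by \eqref{confine}. So it equals $\Omega$.
\end{proof}

\subsection{The boundary of the hull}

\begin{lem}\label{smooth}
Let $\Gamma$ be smooth, $0<H<1$ and $\Omega=\Omega_H(\overline{D^+})$. Then $\partial\Omega\cup\Gamma$ is a closed disk. It has a parametrization by a homeomorphism from $\overline\BD$ which is conformal in $\BD$.
\end{lem}

\begin{proof}
Assume $\infty\notin\Gamma$. Let $(s,t)$ be normal coordinates near $\Gamma$ in $\BC$, with $t>0$ in $D^-$. Apply Lemma \ref{hull} and \eqref{sinh} to disks of a fixed radius tangent to $\Gamma$ on either side. We find that $\PI(\partial\Omega)=\Gamma$ and that $t/x_3\to c_H$ along $\partial\Omega$ as $x_3\to0$. We also find that Euclidean dilations of $\Omega$ about points of $\Gamma$ converge, up to horizontal rigid motions, to $\{t\le c_Hx_3\}$. By Lemma \ref{compact}, this convergence is smooth with multiplicity one.

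Hence, for small $x_3$, a short segment across $\Gamma$ in the $t$-direction meets $\partial\Omega$ only transversally, and always from inside to outside. So it meets $\partial\Omega$ exactly once. Near $\Gamma$, therefore, $\partial\Omega$ is a graph $t=u(s,x_3)$ with $\nabla u\to(0,c_H)$ as $x_3\to0$. Thus $\partial\Omega\cup\Gamma$ is a compact $C^1$ surface with boundary $\Gamma$. It has no closed component, since a closed surface has a point where $|H|>1$.

Now $\Omega\cup\overline{D^+}$ is a compact $3$-manifold with connected boundary $\partial\Omega\cup\overline{D^+}$. By Lemma \ref{hull}(3) it is simply connected, so its boundary is a sphere. Therefore $\partial\Omega\cup\Gamma$ is a $C^1$ closed disk. The measurable Riemann mapping theorem, applied to a bi-Lipschitz parametrization, gives the last statement.
\end{proof}

\begin{thm}[Embedded $H$-Planes]\label{embedded}
Let $\Gamma$ be any Jordan curve and $0\le H<1$. Then $\Omega_H(\overline{D^+})$ is a closed domain bounded by a properly embedded stable $H$-plane $\p_H$. There is a homeomorphism $X:\overline\BD\to\p_H\cup\Gamma$ which is conformal in $\BD$ and preserves the orientation of the boundary. Every properly immersed surface asymptotic to $\Gamma$, with mean curvature at most $H$ in absolute value, lies in $\Omega_H(\overline{D^+})$.
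\end{thm}

\begin{proof}
Let $\varphi:\overline\BD\to\overline{D^-}$ be the extended Riemann map. Put $\gamma=\varphi|_{\partial\BD}$ and $\gamma_n(\zeta)=\varphi(\frac n{n+1}\zeta)$. Let $Z_n\supset\overline{D^+}$ be the closed disk bounded by $\gamma_n$, and let $H_n\in(H,1)$ decrease to $H$. The domains $\Omega_n=\Omega_{H_n}(Z_n)$ decrease and contain $\Omega=\Omega_H(\overline{D^+})$. Their intersection is an $H$-set with asymptotic boundary in $\overline{D^+}$, so it is $\Omega$.

Let $X_n$ parametrize $\overline{\partial\Omega_n}$ as in Lemma \ref{smooth}, with $N$ pointing into $\Omega_n$. By Lemma \ref{hull}, a fixed compact segment of a geodesic from $D^+$ to $D^-$ meets $\partial\Omega_n$ for all large $n$. So we may assume that $X_n(0)$ is bounded.

\medskip\noindent{\bf Step 1:} \emph{The interior limit.}

The metrics $X_n^*g$ are complete, with curvature between $-1-C_0^2$ and $-1+H_1^2<0$. By the Schwarz lemma of Ahlfors and Yau \cite{Ya}, they are uniformly comparable to the Poincar\'e metric. By elliptic estimates, a subsequence converges smoothly on compact sets to a complete, stable, conformal $H$-immersion $X$.

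The map $X$ is uniformly Lipschitz for the Poincar\'e metric. By Lemma \ref{compact}, the preimage of each ball has finite Poincar\'e area. Hence $X$ is proper. It is therefore a finite covering of a component $\p_H$ of the embedded limit surface of Lemma \ref{compact}. Euler characteristic is multiplicative, so the degree is one and $X$ is an embedding.

\medskip\noindent{\bf Step 2:} \emph{A harmonic measure estimate.}

Let $\e=(1-H_1)/2$ and $\tanh t_0=H_1+\e$. For a round disk $U$, put $d=d_U\circ X_n$ and $\nu=\langle N,\nabla d_U\rangle$. Where $d\geq t_0$, \eqref{lap} gives
$$\Delta d=(1+\nu^2)\tanh d+2H_n\nu\geq\e\geq\e|\nabla d|^2.$$
So $\max(0,1-e^{-\e(d-t_0)})$ is subharmonic on $\BD$. It is at most $1$, and tends to $0$ at boundary points outside $f_n^{-1}(\overline U)$, where $f_n=X_n|_{\partial\BD}$. It is thus bounded by the harmonic measure $\omega(z,f_n^{-1}(\overline U))$. With $t_1=t_0+\e^{-1}\log2$, we obtain
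\begin{equation}\label{harm}
\omega(z,f_n^{-1}(\overline U))<\tfrac12\quad\Longrightarrow\quad d_U(X_n(z))\le t_1.
\end{equation}

Write $f_n(e^{i\theta})=\gamma_n(e^{i\beta_n(\theta)})$, with $\beta_n$ increasing and $\beta_n(\theta+2\pi)=\beta_n(\theta)+2\pi$. By Helly's theorem we may assume that $\beta_n\to\beta$ pointwise. Then $f_n$ converges pointwise to $f(e^{i\theta})=\gamma(e^{i\beta(\theta)})$. Since $\overline U$ is closed, Fatou's lemma shows that \eqref{harm} also holds for $f$ and $X$.

\medskip\noindent{\bf Step 3:} \emph{The boundary values.}

Suppose that $f$ equals a constant $\xi$ on an arc. Choose $z$ from which this arc has harmonic measure greater than $\frac12$. Choose $U$ with $\xi\notin\overline U$, so large that $d_U(X(z))>t_1$. This contradicts \eqref{harm}. Hence $\beta$ is strictly increasing.

Let $\xi_\pm$ be the one-sided limits of $f$ at $\zeta\in\partial\BD$. The cluster set of $X$ at $\zeta$ is connected, and lies in $\Si$ by properness. If $\overline U$ misses $\xi_\pm$, then $\omega(z,f^{-1}(\overline U))\to0$ as $z\to\zeta$. By \eqref{harm}, the cluster set misses $U$. So it is contained in $\{\xi_+,\xi_-\}$, and is a single point.

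Thus $X$ extends continuously to $\overline\BD$, and agrees with $f$ wherever $f$ is continuous. It follows that $\xi_+=\xi_-$ at every $\zeta$. A strictly increasing $\beta$ cannot jump by $2\pi$, so $\beta$ is continuous. Hence $f$ is a homeomorphism onto $\Gamma$, and $f_n\to f$ uniformly.

\medskip
It remains to identify $\Omega$. If $z_n\to\zeta\in\partial\BD$, then \eqref{harm}, applied to disks $U$ increasing to $\Si\setminus\{f(\zeta)\}$, shows that $X_n(z_n)\to f(\zeta)$. So $X_n\to X$ uniformly on $\overline\BD$, and $\partial\Omega\subset\p_H\subset\Omega$. The plane $\p_H$ has two sides, and $\Omega$ contains the points near $D^+$ but not those near $D^-$. Therefore $\Omega$ is the closure of one side. The last assertion is Lemma \ref{hull}(2).
\end{proof}

\section{Planes of Mean Curvature One}

For $H=1$ we parametrize the plane by $D^-$ itself.

\begin{thm}\label{one}
Let $D\subset\BC$ be a bounded simply connected domain. There are a conformal immersion $X:D\to\BH$ of mean curvature $1$ and a constant $C$ such that, in the Euclidean metric of the upper half space,
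$$|X(w)-(w,0)|\le C\dist(w,\partial D)\qquad\text{for all }w\in D.$$
\end{thm}

\begin{proof}
Let $y$ be a nowhere vanishing holomorphic function on $D$, and let $k$ be a primitive of $(y')^2$. Set
$$F=\begin{pmatrix}1&w\\0&1\end{pmatrix}\begin{pmatrix}0&-y\\1/y&0\end{pmatrix}\begin{pmatrix}1&k\\0&1\end{pmatrix}.$$
Then $F^{-1}F'$ is conjugate to
$$\begin{pmatrix}-y'/y&k'\\-1/y^2&y'/y\end{pmatrix},$$
which is nilpotent and nonzero. By Lemma \ref{frame} with $\mu=0$ and $\alpha=0$, the map $X=FF^*$ is a conformal immersion of mean curvature $1$. Explicitly,
\begin{equation}\label{bryant}
X(w)=\Big(w-\frac{y^2\bar k}{1+|k|^2},\ \frac{|y|^2}{1+|k|^2}\Big),\qquad |X(w)-(w,0)|=\frac{|y|^2}{\sqrt{1+|k|^2}}.
\end{equation}
We need a function $y$ that is large only where $k$ is much larger.

\medskip\noindent\emph{The choice of $y$.}
Let $\varphi$ map the upper half plane conformally onto $D$. The modular discriminant
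$$\eta^{24}(\tau)=e^{2\pi i\tau}\prod_{n\geq1}(1-e^{2\pi in\tau})^{24}$$
has no zeros, and satisfies $\eta^{24}(\gamma\tau)\gamma'(\tau)^6=\eta^{24}(\tau)$ for $\gamma\in PSL(2,\mathbb Z)$. Define $y$ by $y\circ\varphi=(\varphi')^6/\eta^{24}$. Then, for each of the maps $\psi=\varphi\circ\gamma$,
$$Y:=y\circ\psi=(\psi')^6/\eta^{24}.$$
Put $\kappa=k\circ\psi$ and $G=Y^2/\psi'$, so that $\kappa'=(Y'/Y)^2G$.

Every point of $D$ is $\psi(\tau)$ for some such $\psi$ and some $\tau$ in
$$\F=\{|\operatorname{Re}\tau|\le\tfrac12,\ |\tau|\geq1\}.$$
With $t=\operatorname{Im}\tau$, Koebe's theorems give
\begin{equation}\label{koebe}
|\psi''/\psi'|\le3/t,\qquad t|\psi'|\le2\dist(\psi(\tau),\partial D).
\end{equation}
By \eqref{bryant} and \eqref{koebe}, it suffices to prove
\begin{equation}\label{goal}
|G|\le C(1+|\kappa|)\quad\text{on }\F,
\end{equation}
with $C$ independent of $\psi$.

For large $t$, \eqref{koebe} gives $Y'/Y=-2\pi i+O(1/t)$ and $G'/G=-4\pi i+O(1/t)$, with absolute constants. Therefore $(\kappa+i\pi G)'=O(1/t)\,G$ and $\partial_t\log|G|=4\pi+O(1/t)$. Fix an absolute $T\geq2$ such that
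\begin{equation}\label{cusp}
|(\kappa+i\pi G)'|\le|G|\le\partial_t|G|\qquad\text{for }t\geq T.
\end{equation}

\medskip\noindent\emph{The part $\F_T=\F\cap\{t\le T\}$.}
Let $a_\psi=|\psi'(i)|$. On $\F_T$, \eqref{koebe} shows that $|\psi'|$ is comparable to $a_\psi$, and that $|G|+|\kappa'|\le Ca_\psi^{11}$. The tiles $\psi(\F_T)$ have disjoint interiors and $D$ has finite area. So $\sum_\psi a_\psi^2<\infty$, and hence $\sum_\psi a_\psi^{11}<\infty$.

The generators $\tau+1$ and $-1/\tau$ move $\F_T$ to sets that meet $\F_T$. Thus any two tiles are joined by a chain of distinct tiles in which consecutive ones meet. The oscillation of $k$ on $\psi(\F_T)$ is at most $Ca_\psi^{11}$, so $k$ is bounded on the union of all tiles. Hence $|\kappa|+|G|\le C$ on $\F_T$, uniformly in $\psi$.

\medskip\noindent\emph{The part $t\geq T$.}
Integrate \eqref{cusp} along the vertical segment from $\tau_0=\operatorname{Re}\tau+iT$ to $\tau$. This gives
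$$|\kappa(\tau)+i\pi G(\tau)|\le|G(\tau)|+|\kappa(\tau_0)+i\pi G(\tau_0)|\le|G(\tau)|+C.$$
So $(\pi-1)|G|\le|\kappa|+C$, and \eqref{goal} follows.
\end{proof}

Place $\infty$ in $D^+$ and take $D=D^-$. The map $X$ is then proper, and extends continuously by the identity on $\Gamma$. Composing with the Riemann map of $D^-$ and using Carath\'eodory's theorem, we obtain Theorem \ref{main} for $H=1$.

\section{Planes of Mean Curvature Greater Than One}

\begin{thm}\label{large}
Let $H>1$, and let $f:\partial\BD\to\Si$ be any continuous map. There is a proper conformal immersion $X:\BD\to\BH$ of mean curvature $H$ which extends continuously to $\overline\BD$ with boundary values $f$.
\end{thm}

Choose $\mu\in(0,1)$ with $H=(1+\mu^2)/(1-\mu^2)$. Spheres of mean curvature $H$ have diameter $\ell=-2\log\mu$. We will repeatedly move the boundary of an $H$-disk across such spheres, towards $f$.

\subsection{Loop groups}
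Let $\W$ be the Banach algebra of series $\sum_{j\in\mathbb Z}c_j\lambda^j$ with $\sum|c_j|\mu^{-2|j|}<\infty$. Let $\W_+$ consist of those with no negative powers. Put $\Lambda=SL(2,\W)$ and $\Lambda_+=SL(2,\W_+)$, and let $\Lambda_u\subset\Lambda$ consist of the loops that are unitary on $|\lambda|=1$. We use the Iwasawa decomposition \cite{PS} in the form stated in \cite[Section 1.2]{Ra}.

\begin{lem}
Each $\Phi\in\Lambda$ factors uniquely as $\Phi=FB$, where $F\in\Lambda_u$, $B\in\Lambda_+$, and $B|_{\lambda=0}$ is upper triangular with positive diagonal. The factors depend smoothly on $\Phi$.
\end{lem}

Define a smooth map $\Sy:\Lambda\to\BH$ by $\Sy(\Phi)=F(\mu)F(\mu)^*$, where $F(\mu)$ is the value at $\lambda=\mu$. Then
\begin{equation}\label{equiv}
\Sy(F\Phi B)=F(\mu)\cdot\Sy(\Phi)\qquad\text{for all }F\in\Lambda_u,\ \Phi\in\Lambda,\ B\in\Lambda_+.
\end{equation}
For a column vector $s=(s_1,s_2)$, put
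$$Q(s)=\begin{pmatrix}-s_1s_2&s_1^2\\-s_2^2&s_1s_2\end{pmatrix}.$$
We have $Q(s)^2=0$, and $Q(As)=AQ(s)A^{-1}$ whenever $\det A=1$.

Let $s(z)$ be a polynomial in $z$ with coefficients in $\W_+^2$, such that $s(z)|_{\lambda=0}\neq0$ on $\overline\BD$. Solve
\begin{equation}\label{ode}
\Phi'=\Phi\,\lambda^{-1}Q(s),\qquad\Phi(0)=I.
\end{equation}
We call the map $X=\Sy\circ\Phi:\overline\BD\to\BH$ \emph{admissible}.

\begin{lem}
An admissible map is a conformal immersion of mean curvature $H$.
\end{lem}

\begin{proof}
Write $\Phi=FB$. Then $F^{-1}dF=\lambda^{-1}Q(Bs)\,dz-dB\,B^{-1}$, and this form is skew-Hermitian on $|\lambda|=1$. Hence
$$F^{-1}dF=\lambda^{-1}a\,dz+\alpha-\lambda a^*d\bar z,$$
where $a=Q(Bs)|_{\lambda=0}\neq0$ and $\alpha$ takes values in $\mathfrak{su}(2)$. The coefficient of $\lambda^{-1}$ in the Maurer--Cartan equation is $a_{\bar z}+[\alpha'',a]=0$. Now set $\lambda=\mu$ and apply Lemma \ref{frame} to $a/\mu$.
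\end{proof}

Constant data give spheres. For $t\in\BC$, the loop $I+\lambda^{-1}tQ(1,0)$ has unitary factor
$$(1+|t|^2)^{-1/2}\begin{pmatrix}1&t/\lambda\\-\bar t\lambda&1\end{pmatrix}.$$
So, if $R_v\in SU(2)$ has first column $v$,
\begin{equation}\label{sphere}
\Sy(I+\lambda^{-1}tQ(v))=R_v\cdot\frac1{1+|t|^2}\begin{pmatrix}1+\mu^{-2}|t|^2&(\mu^{-1}-\mu)t\\(\mu^{-1}-\mu)\bar t&1+\mu^2|t|^2\end{pmatrix}.
\end{equation}
Taking the trace shows that this point is within distance $\ell$ of $I$. As $t\to\infty$, it tends to $p(v)=R_v\cdot\operatorname{diag}(e^\ell,e^{-\ell})$, uniformly in $v$. The map $v\mapsto p(v)$ is the Hopf fibration from the unit sphere of $\BC^2$ onto the sphere of radius $\ell$ about $I$.

\subsection{Moving the boundary}

\begin{lem}\label{push}
Let $X$ be admissible, and let $q:\partial\BD\to\BH$ be continuous with $\dist(q(\zeta),X(\zeta))=\ell$ for all $\zeta$. Given $\e>0$ and $r<1$, there is an admissible $\widetilde X$ such that
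\begin{enumerate}
\item $\widetilde X$ is as close to $X$ as we wish in $C^\infty(\{|z|\le r\})$;
\item $\dist(\widetilde X,q)<\e$ on $\partial\BD$;
\item $\dist(\widetilde X,X)<\ell+\e$ on $\overline\BD$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ and $\Phi=FB$ be the data of $X$. A circle bundle with orientable fibers is trivial over a circle. So there is a continuous unit vector $v(\zeta)$ with $q(\zeta)=F(\zeta)(\mu)\cdot p(v(\zeta))$. For $T>0$, put $\sigma(\zeta)=\sqrt T\,B(\zeta)^{-1}v(\zeta)\in\W_+^2$, and define
$$Y(z,t)=\Sy\big(\Phi(z)(I+\lambda^{-1}tQ(\sigma(z)))\big).$$
On $\partial\BD$ we have $\Phi(I+\lambda^{-1}tQ(\sigma))=F(I+\lambda^{-1}tTQ(v))B$. By \eqref{equiv} and \eqref{sphere}, for large $T$,
\begin{equation}\label{Y}
\begin{aligned}
\dist(Y(z,t),q(z))&<\e&&\text{for }|z|=1,\ |t|=1,\\
\dist(Y(z,t),X(z))&<\ell+\e&&\text{for }|z|=1,\ |t|\le1.
\end{aligned}
\end{equation}
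These inequalities survive a small uniform change of $\sigma$. By Fej\'er's theorem we may therefore assume that $z^m\sigma(z)$ is a polynomial with coefficients in $\W_+^2$, for some $m\geq0$. The second inequality then holds on an annulus $r_1\le|z|\le1$, with $r<r_1<1$.

For $n>m$, put
$$s_n=s+\sqrt{2n+1}\,z^n\sigma,\qquad M_n=I+\lambda^{-1}z^{2n+1}Q(\sigma).$$
Let $\Phi_n$ solve \eqref{ode} for $s_n$, and let $\Psi_n=\Phi_nM_n^{-1}$. Then $\Psi_n(0)=I$ and
$$\Psi_n^{-1}\Psi_n'=\lambda^{-1}M_nQ(s_n)M_n^{-1}-M_n'M_n^{-1}.$$
Write $\mathcal E$ for any term bounded in norm by $C\sqrt n\,|z|^{n-m}$ on $\overline\BD$, with $C$ independent of $n$. The loops $M_n^{\pm1}$ are uniformly bounded and equal $I+\mathcal E$. Also
$$Q(s_n)=Q(s)+(2n+1)z^{2n}Q(\sigma)+\mathcal E,\qquad M_n'=\lambda^{-1}(2n+1)z^{2n}Q(\sigma)+\mathcal E.$$
Since $Q(\sigma)^2=0$, multiplication by $M_n^{\pm1}$ fixes $Q(\sigma)$. So the two large terms cancel, and
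$$\Psi_n^{-1}\Psi_n'=\lambda^{-1}Q(s)+\mathcal E.$$
The integral of $\|\mathcal E\|$ along any radius is $O(n^{-1/2})$. By Gronwall's inequality, $\Psi_n\to\Phi$ uniformly on $\overline\BD$. Hence $\Phi_n-\Phi M_n\to0$ uniformly.

On $|z|\le r_1$ we have $M_n\to I$, so $\Phi_n\to\Phi$, with all derivatives on $|z|\le r$. On $r_1\le|z|\le1$, the loops $\Phi M_n$ lie in a fixed compact subset of $\Lambda$. There the distance from $\Sy(\Phi_n(z))$ to $Y(z,z^{2n+1})$ tends to zero uniformly. By \eqref{Y}, the map $\Sy\circ\Phi_n$ satisfies (1)--(3) for large $n$.

Finally, the curve $z\mapsto s_n(z)|_{\lambda=0}$ has measure zero in $\BC^2$. Adding a small generic constant vector to $s_n$ removes its zeros and preserves (1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $p_k(\zeta)$ be the point at distance $k\ell$ from $I$ on the geodesic ray to $f(\zeta)$. Small constant data give an admissible $X_0$ with image within distance $\frac14$ of $I$. We construct admissible maps $X_k$, radii $r_k\nearrow1$, and numbers $\e_k\le2^{-k-2}$ with
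\begin{equation}\label{track}
\dist(X_k(\zeta),p_k(\zeta))\le\tfrac14+\textstyle\sum_{j<k}\e_j<1\qquad\text{on }\partial\BD.
\end{equation}

Given $X_k$, choose $r_k$ so that $\dist(X_k(z),p_k(z/|z|))<1$ for $r_k\le|z|\le1$. Let $q(\zeta)$ be the point at distance $\ell$ from $X_k(\zeta)$ on the ray to $f(\zeta)$. The distance between asymptotic rays does not increase, so $\dist(q,p_{k+1})\le\dist(X_k,p_k)$. Lemma \ref{push}, with $\e=\e_k$ and $r=r_k$, gives $X_{k+1}$ satisfying \eqref{track}.

We take the successive errors in (1) so small that $X_k$ converges smoothly on compact sets to an immersion $X$, with $\dist(X,X_k)<1$ on $|z|\le r_k$. The limit is conformal and has mean curvature $H$. By (3),
$$\dist(X(z),p_k(z/|z|))<\ell+3\qquad\text{for }r_k\le|z|\le r_{k+1}.$$
As $p_k\to f$ uniformly in the closed ball, $X$ is proper and extends continuously by $f$.
\end{proof}

Taking for $f$ a parametrization of $\Gamma$ completes the proof of Theorem \ref{main}.

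\section{Nonexistence of Embedded Minimizing $H$-Planes}

We use the sign convention of \cite[Section 2.2]{C2}: an embedded $H$-plane bounded by the oriented curve $\Gamma$ separates $D^+$ from $D^-$, and its mean curvature vector $HN$ points to the side of $D^+$. For our curve, embeddedness forces that side to contain a long wall. Cutting a hole in the wall will lower $\I_H$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $U_\pm$ be the unit disks in the $(x_1,x_2)$-plane centered at $(\pm(1+a),5)$. Since $t_H>0$, we can fix $a>0$ so small that the two caps $\{d_{U_\pm}>-t_H\}$ overlap. Join $\overline U_-$ to $\overline U_+$ by a simple arc $\alpha$ which meets the line $x_1=0$ only at the origin, and meets the square $[-1,1]^2$ in the segment $x_2=0$.

For small $\delta>0$, let $D^+$ be a smooth Jordan domain which contains $\overline U_-\cup\alpha\cup\overline U_+$, lies in the $2\delta$-neighborhood of this set, and meets the square in the strip $|x_2|<\delta$. Suppose that, for arbitrarily small $\delta$, the curve $\partial D^+$ bounds a properly embedded minimizing $H$-plane $\p$. Let $\Omega$ be its closed side adjacent to $D^+$, and write $c=c_H$.

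The set $\Omega$ is an $H$-set. By Lemma \ref{hull}(1) and \eqref{sinh}, there are $h_0,C>0$, independent of $\delta$, such that
\begin{equation}\label{wedge}
|x_2|\le\delta+cx_3+Cx_3^2<\tfrac12\quad\text{on }\Omega\cap W,\qquad W=[-\tfrac12,\tfrac12]^2\times(0,h_0).
\end{equation}
Let $E_\pm$ be the components of $W\setminus\Omega$ containing the faces $x_2=\pm\frac12$.

\medskip\noindent{\bf Step 1:} \emph{$E_+\neq E_-$.}

On the closure of $\BH\setminus\Omega$, the function $d_{U_\pm}$ attains its maximum at a point of $\p$ where $N=\nabla d_{U_\pm}$. There \eqref{lap} gives $\tanh d_{U_\pm}\le-H$. So $\Omega$ contains both caps. It therefore contains a loop $L$ which runs above $\alpha$ at an arbitrarily small height and returns through the overlap of the caps. We may arrange that $L$ crosses the plane $x_1=0$ only above the origin and in the overlap.

If $E_+=E_-$, there is a path in $W\setminus\Omega$ across the strip, and we can take $L$ to pass below it. Close up this path outside $\Omega$ by following, close to infinity, the rest of the circle $\{x_1=0\}\cup\{\infty\}$. The resulting loop passes under the overlap, and has linking number $\pm1$ with $L$. But both sides of a properly embedded plane are simply connected, by van Kampen's theorem. So $L$ bounds in $\Omega$, a contradiction.

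\medskip\noindent{\bf Step 2:} \emph{Given $\e>0$, there are $M,h>0$ such that, for small $\delta$, the part of $\Omega\cap W$ over the rectangle
$$\mathcal R=\{|x_1|\le\tfrac14,\ M\delta\le x_3\le h\}$$
is the region $V$ between two graphs $x_2=u_\pm(x_1,x_3)$. Both $u_\pm/x_3$ and $\partial u_\pm/\partial x_3$ are within $\e$ of $\pm c$.}

Define the signed distance $d$ by $\sinh d=x_2/x_3$. Fix a small $\e'>0$ and a large $R$. Consider points $p$ with $|d(p)|\le t_H+1$, $|x_1|\le\frac13$ and $M\delta/2\le x_3\le2h$. If $M$ is large and $h$ is small, then $B_R(p)\subset W$. Moreover, by \eqref{wedge}, the points of this ball with $\pm d>t_H+\e'$ belong to $E_\pm$.

Suppose that $p$ lies in the closure of a component $E\neq E_-$ of $W\setminus\Omega$. Then $d\geq-t_H-\e'$ on $\overline E\cap B_R(p)$. So the function
$$u=d+(2t_H+3)R^{-2}\dist(\cdot,p)^2$$
attains its minimum over this set at a point $q$ inside the ball. The added term has gradient and Hessian $O(1/R)$. Hence $q\in\p$ and $N=-\nabla u/|\nabla u|$ at $q$. By \eqref{lap},
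$$0\le2\tanh d(q)-2H+O(1/R).$$
For large $R$, this gives $d(p)\geq u(q)\geq d(q)\geq t_H-\e'$. Symmetrically, $d(p)\le-t_H+\e'$ if $E\neq E_+$. By Step 1, one of the two cases always applies. So, in the region considered, $\Omega$ contains $\{|d|<t_H-\e'\}$ and is contained in $\{|d|\le t_H+\e'\}$.

A minimizing plane is stable. By Lemma \ref{curv} and elliptic estimates, every sheet of $\p$ here is $C^2$-close to one of the surfaces $d=\pm t_H$ when $\e'$ is small. Its mean curvature vector, and hence $\Omega$, is then on the side facing $d=0$. As sides alternate between consecutive sheets, there is exactly one sheet near each of these surfaces. This proves Step 2.

\medskip\noindent{\bf Step 3:} \emph{A better disk.}

Remove the two graphs from $\p$, and insert the annulus formed by the other four faces of $V$. The new surface $\p'$ has genus one. Put $m=1/(M\delta)$. As $\delta\to0$:
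\begin{itemize}
\item the graphs have total area at least $(\sqrt{1+c^2}-\e)m-O(1)$;
\item the bottom face has area at most $(c+\e)m$;
\item the other three faces have area $O(\log m)$;
\item $V$ has volume at most $(c+\e)m$.
\end{itemize}
So $\I_H$ changes by at most
\begin{equation}\label{gain}
-\big(\sqrt{1+c^2}-(1+2H)c-3\e\big)m+O(\log m).
\end{equation}
We have $c/\sqrt{1+c^2}=H$, and $H(1+2H)<1$ because $H<\frac12$. Thus, for a fixed small $\e$, the quantity \eqref{gain} tends to $-\infty$.

We now remove the handle at bounded cost. Take a plane $\Pi=\{x_1=a'\}$ transverse to $\p'$, with $a'$ small. By Lemma \ref{hull}(1), the part of $\Omega\cap\Pi$ outside $\{|x_2|<\frac12,\ x_3<h\}$ lies in a compact set independent of $\delta$. Let $\beta$ be the component of $\p'\cap\Pi$ that crosses the top face of $V$. By \eqref{wedge} and Step 2, it cannot enter $\{|x_2|<\frac12,\ x_3<h\}$. So $\beta$ is a simple closed curve, and bounds a disk of area $O(1)$ in $\Pi$.

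The curve $\beta$ crosses the core $\partial V\cap\{x_2=0\}$ of the annulus exactly once, so it does not separate $\p'$. Cut $\p'$ along $\beta$, and attach two oppositely oriented copies of the disk. This adds $O(1)$ to the area and does not change the signed volume.

We have replaced a compact subdisk of $\p$ by a piecewise smooth disk with the same boundary. For small $\delta$, it has smaller $\I_H$, and this remains true after smoothing. Hence $\p$ is not minimizing.
\end{proof}

\begin{rmk}
The constructions in \cite{C1,C2} rely on the statement in \cite{C3} that minimizing $H$-disks with extreme boundary are embedded. Its proof exchanges two subdisks along a double curve. When two sheets overlap like the caps above, the exchange reverses their orientations and changes the signed volume. This appears to be the source of the discrepancy.
\end{rmk}

\section{Final Remarks}

\subsection{Invariance}
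The hull $\Omega_H(Z)$ increases with $H$ and $Z$, and its construction commutes with isometries. So the plane $\p_H$ of Theorem \ref{embedded} is invariant under every isometry preserving $D^+$. In a quasi-Fuchsian manifold it descends to a closed embedded $H$-surface carrying the fundamental group. This gives a proof of \cite[Corollary 1.2]{C2} which avoids minimizing disks.

\subsection{Two questions}
For $|H|>1$, every continuous map $\partial\BD\to\Si$ is the boundary value of a conformal $H$-immersion. For $|H|<1$ this fails, since Lemma \ref{hull}(1) excludes constant maps. We do not know which boundary values occur for $|H|=1$. We also do not know the exact set of $H\in(0,1)$ for which the conclusion of Theorem \ref{counter} holds.

\end{document}
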